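\documentclass[11pt]{article}

\usepackage{amssymb,amsthm,amsmath}

\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Om}{\Omega}
\newcommand{\D}{\mathbb D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbf E}
\newcommand{\cN}{\mathcal N}
\newcommand{\RM}{\mathrm{RM}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title{The optimal exponents for computing the Riemann mapping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider simply-connected planar domains whose boundary is given by a pixel oracle. We show that computing $n$ binary digits of the Riemann map takes $\Theta(2^n)$ queries deterministically, $\Theta(2^{2n/3})$ queries with randomization, and $\Theta(2^{n/2})$ queries on a quantum computer. The running time matches these bounds up to a factor polynomial in $n$. In the first two models the optimal exponent is also attained in space $O(n)$. No regularity of the boundary is assumed.
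\end{abstract}

\section{Introduction}

\subsection{Foreword}

Binder, Braverman and Yampolsky \cite{BBY} proved that the Riemann map of a bounded simply-connected domain, given by an oracle for its boundary, can be computed with precision $2^{-n}$ in space $O(n^2)$ and time $2^{O(n)}$. Their theorem leaves open which power of the precision has to be paid. We determine this power for deterministic, randomized and quantum algorithms. The upper bounds hold for all domains covered by their theorem. The lower bounds are unconditional, and already hold for small perturbations of any one domain.

\subsection{Background in computational complexity theory}

All costs are measured in the worst case. Randomized and quantum algorithms must be correct with probability at least $2/3$. Space includes the memory in which oracle queries are written. To treat the three models together we put
\[
\gamma=1\ \text{(deterministic)},\qquad \gamma=\tfrac23\ \text{(randomized)},\qquad \gamma=\tfrac12\ \text{(quantum)}.
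\]
We also put $\nu=2$ in the randomized model and $\nu=1$ in the quantum one, so that $1/\gamma=1+1/\nu$. Randomness and quantum computation enter our algorithms only through the following standard fact.

\begin{lem}\label{lem:mean}
Let a complex random variable $Y$ be computed by a deterministic procedure from uniformly random bits. Suppose that $|Y|\le\mu$ and $\mu\,\EE|Y|\le\sigma^2$, where $\mu$ and $\sigma$ are known. Then $\EE Y$ can be found within $\eta$, with failure probability at most $p$, using $O\bigl(p^{-1}(\sigma/\eta)^\nu\bigr)$ runs of the procedure.
\end{lem}

\begin{proof}
Splitting $Y$ into four parts, we may assume $Y\ge0$. We may also assume $\sigma\le\mu$. If $\sigma^2\le\mu\eta$, output $0$. Otherwise $\sigma>\eta$, and the randomized case is Chebyshev's inequality. In the quantum case we use amplitude estimation \cite[Theorem 12]{BHMT}: with $O(m)$ reversible runs it finds a probability $a$ within $2\pi\sqrt a/m+\pi^2/m^2$, with success probability at least $8/\pi^2$. Apply this to $a=\EE Y/\mu$, with $m$ a large multiple of $\sigma/\eta$, and take the median of $O(\log(2/p))$ trials.
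\end{proof}

By a theorem of Bennett \cite{Ben}, a computation in time $T$ and space $S$ can be run reversibly in time $T^{O(1)}$ and space $O(S\log T)$.

\subsection{Domains given by an oracle}

Fix $0<r_0<1/2$. Throughout, $\Om$ is a simply-connected domain with $\overline{B(0,r_0)}\subset\Om\subset\D$, and $d(z)=\dist(z,\partial\Om)$. We use the input model of \cite{BBY}.

\begin{defn}
A \emph{pixel} is a pair $(z,\epsilon)$ with $\epsilon=2^{-k}\le1$ and $z\in\epsilon\Z[i]$. An \emph{oracle} for $\Om$ is any function from pixels to $\{0,1\}$ which equals $1$ when $d(z)<\epsilon$ and equals $0$ when $d(z)\ge2\epsilon$.
\end{defn}

An algorithm has to work with every oracle for every such $\Om$. Any bounded simply-connected domain with a marked point is brought to this position by a translation and a dyadic scaling, and a query about the new domain is answered by $O(1)$ queries about the old one.

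Let $\phi:\Om\to\D$ be the Riemann map with $\phi(0)=0$ and $\phi'(0)>0$. The conformal radius is $r(\Om,0)=1/\phi'(0)$.

\begin{defn}
In the problem $\RM(n,\delta)$ we are given an oracle for $\Om$ and read-only access to a dyadic point $w\in\Om$. We must compute $r(\Om,0)$ and $|\phi(w)|$ within $2^{-n}$. If $|\phi(w)|<1-\delta$, we must also compute $\phi(w)$ within $2^{-n}$.
\end{defn}

The main theorem of \cite{BBY} concerns $\RM(n,2^{-n})$.

\subsection{Background in complex analysis}

The letters $C,c$ denote positive constants which may change from line to line. Except in Section \ref{sec:low}, they depend at most on $r_0$. We write $\asymp$ for equality up to such constant factors.

Let $\rho$ be the hyperbolic distance in $\Om$, of curvature $-1$, and let $\lambda$ be its density. For $z\in\Om$ put $\phi_z=(\phi-\phi(z))/(1-\overline{\phi(z)}\phi)$. Then
\begin{equation}\label{eq:hyp}
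1-|\phi_z(y)|=\frac{2}{1+e^{\rho(z,y)}},\qquad \frac1{2d}\le\lambda\le\frac2d ,
\end{equation}
where the inequalities come from the theorems of Koebe and Schwarz (see \cite{Pom}). In particular, $\log d$ is $2$-Lipschitz with respect to $\rho$.

\begin{lem}\label{lem:hyp}
Let $[x,y]$ be a hyperbolic geodesic segment of length $R$.
\begin{itemize}
\item[(a)] Every $z\in\Om$ is within $\frac12(\rho(x,z)+\rho(z,y)-R)+C$ of $[x,y]$.
\item[(b)] The set $\{z:\rho(x,z)\le a,\ \rho(y,z)\le b\}$ has hyperbolic area at most $Ce^{(a+b-R)/2}$.
\item[(c)] If a path of hyperbolic length $l$ joins $x$ to $y$, then every point of $[x,y]$ is within $C\log(2+l)$ of this path.
\end{itemize}
\end{lem}

\begin{proof}
Put $h=\frac12(\rho(x,z)+\rho(z,y)-R)$ and $t=\rho(x,z)-h$. Since hyperbolic triangles are thin \cite[III.H.1.17]{BH}, $z$ is within $h+C$ of the point of $[x,y]$ at distance $t$ from $x$. This gives (a). The conditions in (b) read $t+h\le a$ and $R-t+h\le b$, that is,
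\[
\bigl|t-\tfrac12(a-b+R)\bigr|+h\le\tfrac12(a+b-R).
\]
So the set lies in a hyperbolic disk of radius $\frac12(a+b-R)+C$, and a disk of radius $s$ has area less than $\pi e^s$. Part (c) is \cite[III.H.1.6]{BH}.
\end{proof}

\subsection{Results}

Our first theorem strengthens the main theorem of \cite{BBY}. Note that $4^{-\gamma n}\le2^{-n}$ in all three models.

\begin{thm}\label{thm:space}
The problem $\RM(n,4^{-\gamma n})$ can be solved in time $2^{\gamma n+O(\sqrt n\log n)}$. The deterministic and randomized algorithms use space $O(n)$, and the quantum algorithm uses space $O(n^2)$.
\end{thm}

With more memory, the number of queries can be made optimal up to a constant factor.

\begin{thm}\label{thm:query}
The problem $\RM(n,4^{-\gamma n})$ can be solved with $O(2^{\gamma n})$ queries and in time $2^{\gamma n}n^{O(1)}$.
\end{thm}

The time bound in Theorem \ref{thm:query} refers to a random access machine, which in the quantum case may read a classical table in superposition. The bound on queries does not need this. In both theorems the constants depend only on $r_0$, and only pixels of size at least $2^{-O(n)}$ are queried. In particular, if $\partial\Om$ is computable in polynomial time, then the Riemann map is computable in polynomial space and time $2^{\gamma n+o(n)}$.

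In Section \ref{sec:low} we prove the matching lower bounds.

\begin{thm}\label{thm:low}
Fix any $\Om$ and any $w\in\Om\setminus\{0\}$. There is $c=c(\Om,w)>0$ such that the following holds for large $n$. Every algorithm which computes the conformal radius, or the modulus of the Riemann map at $w$, within $2^{-n}$ makes at least $c\,2^{\gamma n}$ queries to some oracle for a domain obtained from $\Om$ by removing finitely many slits. In the deterministic model this happens for an oracle for $\Om$ itself.
\end{thm}

A machine with space $S$ can formulate only $2^{O(S)}$ different queries, so the space bound $O(n)$ is optimal as well. In the two classical models, the range $\delta=4^{-\gamma n}$ is also the largest that $O(2^{\gamma n})$ queries allow, up to a constant factor in $\delta$.

\begin{thm}\label{thm:range}
There is $n_0$ such that, for small $\delta$, every deterministic or randomized algorithm for $\RM(n_0,\delta)$ makes at least $c\,\delta^{-1/2}$ queries.
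\end{thm}

Theorems \ref{thm:space} and \ref{thm:query} use different algorithms. We do not know whether time $2^{\gamma n}n^{O(1)}$ can be achieved in linear space.

\subsection{Comparison with known results}

Besides the upper bound quoted above, \cite{BBY} gives a randomized algorithm in linear space and proves that the conformal radius is $\mathbf{\#P}$-hard. Binder and Braverman \cite{BB} reduced the deterministic space for the planar Dirichlet problem to $O(n\sqrt{\log n})$. Combined with \cite{BBY}, the equality $\mathbf L=\mathbf{BPL}$ of the recent preprint \cite{OAI} yields deterministic linear space, again with an unspecified constant in the exponent of the time. The new feature of Theorem \ref{thm:space} is thus the optimal exponent, and the fact that it is compatible with linear space. For comparison, plain Monte Carlo estimation, for instance by Muller's walk on spheres \cite{Mul}, takes about $4^n$ samples.

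Faster methods exist for special boundaries. Bishop \cite{Bis} maps an explicitly given $m$-gon with quasiconformal error $2^{-n}$ in $O(mn\log n)$ arithmetic operations. Rettinger \cite{Ret} obtains polynomial time for piecewise analytic boundaries by iterating Poisson integrals over a Whitney-type family of disks. The walk in Section \ref{sec:walk} is a discrete variant of the constructions in \cite{Mul,Ret}.

The exponents $1$, $2/3$ and $1/2$ are those of integrating a Lipschitz function of one variable, due to Bakhvalov \cite{Bak} and Novak \cite{Nov}. We borrow from that theory the principle of computing a main part deterministically and sampling the remainder. Heinrich \cite{He1,He2} found the optimal randomized and quantum rates for elliptic equations in a fixed smooth domain, where the input is the right-hand side. In our problem the input is the domain, and the answer depends on it nonlinearly. Our lower bounds encode bits by boundary perturbations, as in \cite{BBY}, and then use the antichain argument of Erd\H os \cite{Erd} and the adversary method of Ambainis \cite{Amb}.

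\section{A random walk for the uniformization problem}\label{sec:walk}

We assume from now on that $n$ is large.

\subsection{Cells}

Let $Q$ be a half-open dyadic square with center $z_Q$ and side $\ell_Q$. Call $Q$ \emph{clear} if $64\ell_Q\le1$ and the oracle answers $0$ at the pixel of size $64\ell_Q$ nearest to $z_Q$. A clear square has $d(z_Q)\ge16\ell_Q$. A square which meets $\Om$ and is not clear has $d(z_Q)\le192\ell_Q$. The maximal clear squares meeting $\Om$ are called \emph{cells}. They partition $\Om$ and satisfy
\[
16\ell_Q\le d(z_Q)\le400\ell_Q .
\]
We write $Q(z)$ for the cell containing $z$, and identify a set of cells with its union. Hyperbolic distances to cells are measured to their centers.

By \eqref{eq:hyp}, a cell has hyperbolic diameter at most $1/5$ and hyperbolic area at least $c$. Lemma \ref{lem:hyp}(b) therefore gives
\begin{equation}\label{eq:count}
\#\{Q:\ \rho(x,Q)\le a,\ \rho(y,Q)\le b\}\le Ce^{(a+b-\rho(x,y))/2}.
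\end{equation}
In particular, at most $Ce^a$ cells lie within distance $a$ of a point. The disk $D_Q=B(z_Q,8\ell_Q)$ has hyperbolic diameter at most $C$. Since $d\asymp\ell_Q$ on $D_Q$, the cells meeting $D_Q$ can be found from $Q$ with $O(1)$ queries.

A \emph{chain} is a sequence of cells in which consecutive cells have intersecting closures. A chain of length $m$ from a known cell is stored in $O(m)$ bits, and the polygonal line through its centers has hyperbolic length at most $Cm$. Conversely, the cells meeting a geodesic segment of length $R$ contain a chain of length at most $C(1+R)$ which joins its ends.

A chain is \emph{short} if its length is at most $An$. Here $A$ is a constant so large that all chains constructed below are short. Let $K=A'n$, where $A'$ is an integer constant much larger than $A$. The constants $C,c$ will not depend on $A$ or $A'$. An error is \emph{negligible} if it is at most $Ce^{-cK}$. We choose $A'$ last, so that $K/2$ exceeds the distances of order $n$ which occur below, and negligible errors are much smaller than the required precisions, all of which are $e^{-O(n)}$. All points and cells handled by the algorithms have $O(n)$ binary digits.

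\subsection{The walk}

Let $M=2K+1$ and $\omega=e^{2\pi i/M}$. For a point $z$ in a cell $Q$ put $\zeta=(z-z_Q)/(4\ell_Q)$, so that $|\zeta|<1/4$. For $0\le j<M$ define \emph{nodes} and \emph{weights} by
\[
z_{Q,j}=z_Q+4\ell_Q\omega^j,\qquad p_j(z)=\frac1M\Bigl(1+2\Re\sum_{k=1}^K\zeta^k\omega^{-jk}\Bigr).
\]
The weights are at least $1/(3M)$ and sum to $1$. The formula $h(z)=\sum_jp_j(z)h(z_{Q,j})$ is exact for harmonic polynomials of degree at most $K$.

We now round these data, by a fixed rule, to dyadic numbers with $O(n)$ digits, keeping the same notation. The nodes move by at most $2^{-K}\ell_Q$. The weights change by at most $2^{-K}$ in total, and still sum to $1$. Let $X_0,X_1,\dots$ be the Markov chain which moves from $z\in Q$ to $z_{Q,j}$ with probability $p_j(z)$, and let $P$ be its transition operator.

A harmonic function $h$ on $D_Q$ differs on $B(z_Q,4\ell_Q)$ from its Taylor polynomial of degree $K$ by at most $C2^{-K}\sup|h|$. Hence
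\begin{equation}\label{eq:quad}
|Ph(z)-h(z)|\le C2^{-K}\sup_{D_Q}|h|,\qquad z\in Q .
\end{equation}

\begin{lem}\label{lem:walk}
There is an absolute constant $\kappa<1$ such that:
\begin{itemize}
\item[(a)] For each $y\in\Om$ there is a function $V\asymp e^{-\rho(\cdot,y)/4}$ with $PV\le\kappa V$.
\item[(b)] If $\rho(z,Q)\le K$, then the walk started at $z$ ever visits $Q$ with probability at most $Ce^{-\rho(z,Q)}$.
\end{itemize}
\end{lem}

\begin{proof}
Let $F$ be a conformal map of $\Om$ onto the right half-plane, and let $h=\Re F$. Then $|F'|=\lambda h$. For $z\in Q$ put $\theta_j=h(z_{Q,j})/h(z)$. By Harnack's inequality $h\asymp h(z)$ on $D_Q$. So $\theta_j\le C$, and $\sum_jp_j(z)\theta_j=1+O(2^{-K})$ by \eqref{eq:quad}. Approximating $h$ by its Taylor polynomial again, we get
\[
\Bigl|\frac1M\sum_j(\theta_j-1)\omega^{-j}\Bigr|=\frac{2\ell_Q|F'(z_Q)|}{h(z)}+O(2^{-K})\ge c .
\]
By Cauchy--Schwarz, $\sum_jp_j(z)(\theta_j-1)^2\ge c$. For $0<\alpha<1$ and $0<\theta\le C$, Taylor's formula gives $\theta^\alpha\le1+\alpha(\theta-1)-c\alpha(1-\alpha)(\theta-1)^2$. Thus
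\begin{equation}\label{eq:super}
P(h^\alpha)\le\bigl(1-c\alpha(1-\alpha)+C2^{-K}\bigr)h^\alpha .
\end{equation}

This applies to $h_{y,\xi}=(1-|\phi_y|^2)/|\xi-\phi_y|^2$ for $|\xi|=1$. For (a), take $\alpha=1/4$ and $V=\int h_{y,\xi}^{1/4}\,|d\xi|$. Since $\int|\xi-\phi_y|^{-1/2}|d\xi|\asymp1$, the size of $V$ is given by \eqref{eq:hyp}.

For (b), take $\alpha=1-1/K$, so that $h^\alpha(X_t)$ is a positive supermartingale by \eqref{eq:super}. Let $h=h_{z,\xi}$, with $\xi$ in the direction of $\phi_z(z_Q)$. Then $h(z)=1$ and $h\ge ce^{\rho(z,Q)}$ on $Q$. By optional stopping, the probability is at most $Ce^{-\alpha\rho(z,Q)}\le Ce^{1-\rho(z,Q)}$.
\end{proof}

\subsection{The Dirichlet problem}

On $\Om\times\Om$ consider the continuous function
\[
\Lambda(z,y)=\log\frac{\phi_z(y)}{y-z}=\log\frac{\phi(y)-\phi(z)}{y-z}-\log\bigl(1-\overline{\phi(z)}\phi(y)\bigr),
\]
with the branch for which $\Lambda(0,0)$ is real. It is holomorphic in $y$ and harmonic in $z$.

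Let $y\in\Om$ be dyadic, let $\ell$ be the side of $Q(y)$, and let $\Delta=B(y,\ell)$. A \emph{potential with pole $y$} is a function $u=H+\chi$ of one of the following two kinds:
\begin{align*}
&\text{\emph{monopole}:}& H(z)&=-\Re\Lambda(z,y)-\log\ell, & \chi(z)&=\log\frac{\ell}{|z-y|};\\
&\text{\emph{dipole}:}& H(z)&=\Lambda(z,y')-\Lambda(z,y), & \chi(z)&=\log\frac{z-y'}{z-y}.
\end{align*}
Here $y'$ is a dyadic point with $|y'-y|\le\ell/2$. The formulas for $\chi$ apply outside $\Delta$, with the principal logarithm, and $\chi=0$ in $\Delta$. So $H$ is harmonic in $\Om$, and $\chi$ is explicit.

\begin{lem}\label{lem:pot}
Every potential satisfies $|u|\le Ce^{-\rho(\cdot,y)}$. A monopole satisfies $u\asymp e^{-\rho(\cdot,y)}$.
\end{lem}

\begin{proof}
A point $z\notin\Delta$ is at hyperbolic distance at least $c$ from $B(y,\ell/2)$. For a monopole, $u(z)=-\log|\phi_z(y)|$, and we use \eqref{eq:hyp}. For a dipole, $u(z)=\int_y^{y'}\phi_z'/\phi_z$, and we use $|\phi_z'/\phi_z|=\lambda/\sinh\rho(\cdot,z)$. Inside $\Delta$ we have $u=H$, and the bounds follow from those on $\partial\Delta$ by the maximum principle.
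\end{proof}

Define the \emph{source} $f$ of $u$ as follows. If $D_{Q(z)}$ meets $\overline\Delta$, then $f(z)$ is $\chi(z)-P\chi(z)$, rounded to $K$ digits. Otherwise $f(z)=0$. Apply \eqref{eq:quad} to $H$ in the first case and to $u$ in the second. This gives
\begin{equation}\label{eq:source}
|u-Pu-f|\le C2^{-K},\qquad |f|\le C,\qquad f=0\ \text{ where }\rho(\cdot,y)>C .
\end{equation}
The nodes, the weights and the values of $f$ are given by elementary functions. They are computable in polynomial time and space $O(n)$.

For a set $S$ of cells, let $\tau$ be the first time $t\ge0$ with $X_t\notin S$, and put
\[
v_S(z)=\EE_z\sum_{t<\min(\tau,K)}f(X_t).
\]
This function is obtained from $0$ by $K$ iterations of $v\mapsto\mathbf 1_S\,(f+Pv)$. For finite $S$, the iterates can be tabulated at the nodes of the cells of $S$ in time $|S|\,n^{O(1)}$. After that, each value of $v_S$ takes time $n^{O(1)}$. In expectations below, a term evaluated at an infinite time is $0$.

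\begin{lem}\label{lem:dir}
For every $S$ and $x\in\Om$, up to a negligible error,
\begin{equation}\label{eq:dir}
|u(x)-v_S(x)|\le C\,\EE_x\, e^{-\rho(X_\tau,y)} .
\end{equation}
If $x\in S$ and $S$ lies within distance $K/2$ of $x$, then
\begin{equation}\label{eq:exit}
\EE_x\, e^{-\rho(X_\tau,y)}\le C\sum_{(a,b)}e^{-(a+b+\rho(x,y))/2},
\end{equation}
where the sum is over the distinct pairs $(\lceil\rho(x,Q)\rceil,\lceil\rho(y,Q)\rceil)$ with $Q\notin S$.
\end{lem}

\begin{proof}
By \eqref{eq:source}, $u(x)-v_S(x)=\EE_xu(X_{\min(\tau,K)})+O(K2^{-K})$. The event $\tau>K$ contributes at most $C\,\EE_xV(X_K)\le C\kappa^K$, so Lemma \ref{lem:pot} gives \eqref{eq:dir}. By Lemma \ref{lem:walk}(b), the left side of \eqref{eq:exit} is at most $C\sum_{Q\notin S}e^{-\rho(x,Q)-\rho(y,Q)}$. It remains to group the cells and apply \eqref{eq:count}.
\end{proof}

As a first application, we compute long hyperbolic distances with a bounded additive error.

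\begin{lem}\label{lem:dist}
There is an absolute constant $C_1$ such that, given a short chain from $Q$ to $Q'$, one can compute an integer within $C_1$ of $\rho(Q,Q')$ deterministically in time $n^{O(1)}$.
\end{lem}

\begin{proof}
Let $x=z_Q$, $y=z_{Q'}$ and $R=\rho(x,y)=O(n)$. Let $u$ be the monopole at $y$. Let $S$ consist of the cells which can be reached from the chain in $C\log n$ steps, so that $|S|=n^{O(1)}$. If $C$ is large, then by Lemma \ref{lem:hyp}(a),(c) the set $S$ contains every cell whose distances to $x$ and $y$ add up to at most $R+4\log n$. By Lemma \ref{lem:dir}, up to a negligible error,
\[
|u(x)-v_S(x)|\le C\sum_{m\ge R+4\log n}(m+1)e^{-(m+R)/2}=O(e^{-R}/n).
\]
Since $u(x)\asymp e^{-R}$, the number $-\log v_S(x)$ is within an absolute constant of $R$.
\end{proof}

\subsection{The conformal radius and the Riemann map}\label{sec:red}

We have
\[
r(\Om,0)=e^{-\Lambda(0,0)},\qquad \phi(w)=we^{\Lambda(0,w)}.
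\]
Both numbers have modulus at most $1$, so it is enough to find the exponents within $2^{-n-3}$. If $u$ is the monopole at $0$, then $\Lambda(0,0)=-u(0)-\log\ell_{Q(0)}$.

Put $\delta=4^{-\gamma n}$ and $R_0=\log(2/\delta)+1$, so that $e^{R_0/2}\asymp2^{\gamma n}$. If $|\phi(w)|<1-\delta$, then by \eqref{eq:hyp} every point of $Q(0)$ is within $R_0$ of every point of $Q(w)$. In that case $d(w)\ge r_0e^{-2R_0}$, and we find $Q(w)$ with $O(n)$ queries by testing the dyadic squares which contain $w$. Since $|\phi'|\le1/d$, we may then truncate $w$ to $O(n)$ digits, without changing its cell and at the cost of an error $2^{-n-3}$. Two tasks remain.

\emph{The first task} is to find a short chain from $Q(0)$ to $Q(w)$. We need to succeed only if $|\phi(w)|<1-\delta$. If the search for $Q(w)$ or for the chain fails, we output $1$ for $|\phi(w)|$ and compute only the conformal radius.

Given the chain, join $0$ to $w$ by the polygonal line through its centers. Divide each side into the same fixed number of equal parts. This gives dyadic points $0=y_0,y_1,\dots,y_m=w$, with $m=O(n)$ and $|y_{i+1}-y_i|\le\ell_{Q(y_i)}/2$. Let $u_i=H_i+\chi_i$ be the dipole defined by $y_i$ and $y_{i+1}$. Then
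\begin{equation}\label{eq:tele}
\Lambda(0,w)=\Lambda(0,0)+\sum_{i<m}\bigl(u_i(0)-\chi_i(0)\bigr).
\end{equation}
\emph{The second task} is to evaluate $u,u_0,\dots,u_{m-1}$ at $0$ with total error at most $2^{-n-4}$.

\section{Computing the uniformization in linear space}

Let $L=\lceil\sqrt n\rceil$. Call a deterministic computation \emph{cheap} if it takes space $O(n)$ and time $n^{O(L)}=2^{O(\sqrt n\log n)}$. A bounded number of nested cheap subroutines, or of nested loops of length $n^{O(L)}$, is again cheap.

\subsection{Local computations}

\begin{lem}\label{lem:power}
Let $\Pi$ be a substochastic matrix of order $2^{O(L)}$, whose entries have $O(n)$ digits and are cheaply computable from their indices. Then for $t\le K$ the entries of $\Pi^t$ are cheaply computable to $O(n)$ digits.
\end{lem}

\begin{proof}
All powers involved have entries with $O(n^2)$ digits. Any digit of a product of two integer matrices is computable in space logarithmic in their size, which here is $O(L)$. Repeated squaring nests $O(\log n)$ such computations, each recomputing the digits it needs. This takes space $O(L\log n)$ and time $n^{O(L)}$, apart from the calls for entries of $\Pi$, which are made one at a time.
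\end{proof}

We apply this to the walk killed outside a set of cells, naming each cell by the first code of a chain which leads to it. It follows that the computation in Lemma \ref{lem:dist} can also be done cheaply.

For a cell $Q$ and an integer $0\le a\le2L$, let $\cN(Q,a)$ be the set of last cells of those chains from $Q$, of length at most $CL$, for which Lemma \ref{lem:dist} returns at most $a+C_1$. If $C$ is large, then
\[
\{Q':\rho(Q,Q')\le a\}\subset\cN(Q,a)\subset\{Q':\rho(Q,Q')\le a+2C_1\}.
\]
So $|\cN(Q,a)|\le Ce^a$. There are $2^{O(L)}$ chains to inspect. Hence the $j$-th member of $\cN(Q,a)$ can be found cheaply, together with a specific chain of length at most $CL$ leading to it.

\subsection{Finding a chain}

A search through all cells within distance $R_0$ of $0$ would take time $e^{R_0}$, and meeting in the middle would take exponential space. We use instead the fact that there are few ways to move to a nearby cell of larger size.

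\begin{lem}\label{lem:search}
If $\rho(Q,Q')\le R_0$, then a short chain from $Q$ to $Q'$ can be found deterministically in space $O(n)$ and time $e^{R_0/2}n^{O(L)}$.
\end{lem}

\begin{proof}
Call $Q^*\in\cN(Q,2L)$ a \emph{summit} over a cell $Q$ if $|z_{Q^*}-z_Q|\le CL\,\ell_{Q^*}$. Since $\log d$ is Lipschitz, there are $O(L)$ possible sizes of $Q^*$, and for each size there are $O(L^2)$ positions. So a cell has $O(L^3)$ summits.

Cut $[z_Q,z_{Q'}]$ into $k\le R_0/L+1$ arcs $[x_{i-1},x_i]$ of length at most $L$. Let $z_i$ be a point of the $i$-th arc at which $d$ is largest. By \eqref{eq:hyp}, the arc has Euclidean length at most $2Ld(z_i)$. Hence, for a suitable $C$, the cell $Q(z_i)$ is a summit over both $Q(x_{i-1})$ and $Q(x_i)$.

The sums $\sum_i\rho(z_i,x_i)$ and $\sum_i\rho(z_i,x_{i-1})$ add up to at most $R_0$. We run the search from both ends, so we may assume that the first is at most $R_0/2$. Then there is a sequence
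\[
Q=Q_0,\ Q_1^*,\ Q_1,\ \dots,\ Q_k^*,\ Q_k=Q'
\]
in which $Q_i^*$ is a summit over $Q_{i-1}$ and $Q_i\in\cN(Q_i^*,a_i)$, where the integers $a_i\in[0,2L]$ satisfy $\sum a_i\le R_0/2+2k$.

Enumerate $k$, the numbers $a_i$, and the positions of $Q_i^*$ and $Q_i$ in their lists. For each $k$ there are at most $(CL^4)^ke^{R_0/2}=e^{R_0/2}n^{O(L)}$ choices. Each occupies $O(n)$ bits and is cheaply decoded into a short chain, whose last cell we compare with $Q'$.
\end{proof}

\subsection{Evaluating a potential}

\begin{lem}\label{lem:small}
Let $u$ be a potential with pole $y$, given together with a chain of length at most $Cn$ from $Q(0)$ to $Q(y)$. Then $u(0)$ can be computed within $2^{-n}n^{-2}$, with failure probability at most $n^{-2}$, in the time and space of Theorem \ref{thm:space}.
\end{lem}

\begin{proof}
By \eqref{eq:dir} with $S=\Om$, it is enough to compute $\EE_0\sum_{t<K}f(X_t)$.

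\emph{Step 1: itineraries.} Call $Q'$ a \emph{successor} of $Q$ if $Q'\notin\cN(Q,L)$ and $Q'$ contains a node of some cell of $\cN(Q,L)$. Then $L<\rho(Q,Q')\le L+C$. An \emph{itinerary of order $k$} is a sequence $Q_0=Q(0),Q_1,\dots,Q_k$ in which each cell is a successor of the previous one. Let $\tau_0=0$, and let $\tau_{i+1}$ be the first time after $\tau_i$ at which the walk is outside $\cN(Q(X_{\tau_i}),L)$. The \emph{weight} of an itinerary is
\[
W=\EE_0\Bigl[\mathbf 1\{X_{\tau_i}\in Q_i\text{ for all }i\le k\}\sum_{\tau_k\le t<\min(\tau_{k+1},K)}f(X_t)\Bigr].
\]
The number we want is the sum of the weights of all itineraries. By Lemma \ref{lem:walk}(b), the strong Markov property and \eqref{eq:source},
\begin{equation}\label{eq:weight}
|W|\le CK(Ce^{-L})^k,\qquad\text{and}\qquad W=0\ \text{ unless }\ \rho(Q_k,y)\le L+C .
\end{equation}

\emph{Step 2: counting.} Suppose that the cells of an itinerary with $W\ne0$ carry integer labels $b_i$ with $|b_i-\rho(Q_i,y)|\le C_1+1$. Then
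\[
b_i\ge-C,\qquad |b_i-b_{i-1}|\le L+C,\qquad b_k\le L+C .
\]
Call an integer sequence satisfying these conditions a \emph{profile}. There are at most $(CL)^{k+1}$ profiles of order $k$. Given the profile and $Q_{i-1}$, the cell $Q_i$ lies within $L+C$ of $Q_{i-1}$ and within $b_i+C$ of $y$. By \eqref{eq:count}, the number of choices for it is at most $m_i=\lfloor Ce^{(L+b_i-b_{i-1})/2}\rfloor$. The product telescopes:
\begin{equation}\label{eq:codes}
m_1\cdots m_k\le C^{k+1}e^{(k+1)L/2}.
\end{equation}

Take $b_i=\lceil\rho(Q_i,y)\rceil$ for the moment. By \eqref{eq:weight} and \eqref{eq:codes}, the sum of $|W|$ over the itineraries of order $k$ is at most
\[
K(CL)^{k+1}e^{-(k-1)L/2}\le Ke^{L-kL/4}.
\]
So the orders $k>8L$ contribute $O(Ke^{L-2n})$ in total, and we discard them.

\emph{Step 3: coding.} An itinerary of order $k\le8L$ is stored as a short chain. We now let $b_i$ be the output of Lemma \ref{lem:dist} for the chain which goes from $Q_i$ back along the itinerary to $Q_0$, and then along the given chain to $Q(y)$. This label is cheaply computable and depends only on $Q_0,\dots,Q_i$.

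Fix $k$ and a profile. A \emph{code} is a tuple $(j_1,\dots,j_k)$ with $1\le j_i\le m_i$. By \eqref{eq:codes} it occupies $O(n)$ bits. To decode it, let $Q_i$ be the $j_i$-th among those successors of $Q_{i-1}$ which would receive the label $b_i$. If there are too few of them, or if the label of $Q_0$ is not $b_0$, give the code weight $0$. Every itinerary of order $k$ with $W\neq0$ arises from exactly one profile and one code, and decoding is cheap.

The weight is cheap too. Let the states be the pairs $(i,z)$, where $0\le i\le k$ and $z$ is $0$ or a node of a cell in $\bigcup_j\cN(Q_j,L)$. A step of the walk from $z$ to $z'$ takes $(i,z)$ to $(i,z')$ if $z'\in\cN(Q_i,L)$, and to $(i+1,z')$ if $i<k$ and $z'\in Q_{i+1}$. All other steps are killed, as are the steps from states with $z\notin\cN(Q_i,L)$. This defines a substochastic matrix $\Pi$ of order $2^{O(L)}$, and
\[
W=\sum_{t<K}\sum_z\Pi^t\bigl((0,0),(k,z)\bigr)f(z).
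\]
By Lemma \ref{lem:power} we can compute $W$ cheaply to $O(n)$ digits.

\emph{Step 4: summation.} There are $n^{O(L)}$ pairs consisting of an order $k\le 8L$ and a profile. We treat them one at a time. For each, we need the sum of $W$ over all codes, within some $\eta=2^{-n}n^{-O(L)}$ and with failure probability $n^{-O(L)}$.

Put $Z=e^{kL/2}$. Pad the list of codes with zero terms, so that its length $N\le Zn^{O(L)}$ is a power of two. The sum equals $\EE Y$, where $Y$ is $N$ times the weight of a uniformly random code. By \eqref{eq:weight}, $|Y|\le\sigma$ for a known $\sigma=n^{O(L)}/Z$.

In the deterministic model, we drop the sum if $\sigma\le\eta$. Otherwise $Z\le2^nn^{O(L)}$, and we add all the terms. In the other two models, we add all the terms if $Z\le2^{\gamma n}$. Otherwise we apply Lemma \ref{lem:mean} with $\mu=\sigma$, and the number of runs is at most
\[
n^{O(L)}(2^n/Z)^\nu\le n^{O(L)}2^{\nu(1-\gamma)n}=n^{O(L)}2^{\gamma n}.
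\]
The classical algorithms store the current profile and code, counters and running sums, all in space $O(n)$. In the quantum case, Bennett's theorem makes each run reversible in time $n^{O(L)}$ and space $O(nL\log n)$. This space also suffices for amplitude estimation and for the median.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:space}]
Lemma \ref{lem:search} solves the first task of Section \ref{sec:red} in time $2^{\gamma n}n^{O(L)}$. For the second task, apply Lemma \ref{lem:small} to the $O(n)$ potentials in turn, keeping only the running sum in \eqref{eq:tele}. The total error is $O(2^{-n}/n)$, and the failure probability is $O(1/n)$.
\end{proof}

\section{Computing the uniformization with the fewest queries}

\subsection{Hyperbolic disks}

\begin{lem}\label{lem:ball}
Given a dyadic point $y$, its cell, and an integer $0\le s\le n$, one can find a set of cells $S_s(y)$ with
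\[
\{z:\rho(z,y)\le s\}\subset S_s(y)\subset\{z:\rho(z,y)\le s+C\}
\]
deterministically, with $O(e^s)$ queries and in time $e^sn^{O(1)}$.
\end{lem}

\begin{proof}
Let $S_0(y)=\{Q(y)\}$, and let $u$ be the monopole at $y$. Suppose that $S=S_s(y)$ is known. By \eqref{eq:dir} and the first inclusion alone, $|u-v_S|\le C_2e^{-s}$, where $C_2$ is absolute. Mark $Q(y)$ and all $Q\in S$ with $v_S(z_Q)\ge2C_2e^{-s}$. Since $u\asymp e^{-\rho(\cdot,y)}$, every marked cell is within $s+C$ of $y$, and every cell within $s-C$ of $y$ is marked.

Let $S_{s+1}(y)$ consist of the cells within a sufficiently large fixed number of steps of a marked cell. Both inclusions then hold, with a constant that does not depend on the previous stage. The stage takes $O(e^s)$ queries and time $e^sn^{O(1)}$, and we sum a geometric series.
\end{proof}

\subsection{Evaluating a potential}

\begin{lem}\label{lem:sharp}
Let $u$ be a potential with pole $y$, given together with a short chain from $Q(0)$ to $Q(y)$, and let $R=\rho(0,y)$. For every integer $0\le s\le n$ and every $0<p<1$, one can compute $u(0)$ within $Ce^{-R/16-s/\gamma}$, with failure probability at most $p$, using $O(e^s/p)$ queries and time $e^sn^{O(1)}/p$.
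\end{lem}

\begin{proof}
Lemma \ref{lem:dist} gives $R$ up to an additive constant. We regard this estimate as part of the input, and will count its cost separately. Let $S=S_s(0)\cup S_s(y)$, and tabulate $v=v_S$. All pairs in \eqref{eq:exit} have $a,b\ge s$, so
\begin{equation}\label{eq:first}
\EE_0\,e^{-\rho(X_\tau,y)}\le Ce^{-s-R/2}.
\end{equation}
By \eqref{eq:dir}, the deterministic algorithm may output $v(0)$. In the other two models we estimate $u(0)-v(0)$ by sampling.

Let $V$ be the function of Lemma \ref{lem:walk}(a). Since $|f|\le CV$, we have $\sum_t\EE_z|f(X_t)|\le C$ for all $z$. Stop the walk at its first visit to the support of $f$, which meets $O(1)$ cells. Lemma \ref{lem:walk}(b) then gives $|v|\le Ce^{-\rho(\cdot,y)}$ on $S$, while $v=0$ off $S$. So the function
\[
q=\mathbf 1_{\Om\setminus S}\,(f+Pv)
\]
satisfies $|q|\le Ce^{-\rho(\cdot,y)}$.

For $z\in S$, the number $(f+Pv-v)(z)=\EE_z[f(X_K)\mathbf 1\{\tau>K\}]$ is negligible. Together with \eqref{eq:source}, this shows that $(I-P)(u-v)=q$ on all of $\Om$, up to a negligible error. Also $P^K(u-v)$ is negligible, because $|u-v|\le CV$. Let $\tau=\tau_0<\tau_1<\dots$ be all the times at which the walk is outside $S$. We conclude that, up to a negligible error,
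\[
u(0)-v(0)=\EE_0\sum_{t<K}q(X_t)=\sum_{j<K}\EE_0Y_j,\qquad Y_j=q(X_{\tau_j})\mathbf 1\{\tau_j<K\}.
\]

Outside $S$ we have $\rho(\cdot,y)>s$. Hence
\[
|Y_j|\le Ce^{-s}\qquad\text{and}\qquad|Y_j|\le Ce^{-3s/4}V(X_{\tau_j}).
\]
Since $V(X_t)$ is a positive supermartingale,
\[
\EE_0V(X_{\tau_{j+1}})\le\EE_0V(X_{\tau_j+1})\le\kappa\,\EE_0V(X_{\tau_j}).
\]
By \eqref{eq:first} and Jensen's inequality, $\EE_0V(X_{\tau_0})\le Ce^{-s/4-R/8}$. Thus $\EE_0|Y_j|\le C\kappa^je^{-s-R/8}$, and Lemma \ref{lem:mean} applies to $Y_j$ with
\[
\mu=Ce^{-s},\qquad\sigma=C\kappa^{j/2}e^{-s-R/16}.
\]
Use it with error $(j+2)^{-2}e^{-R/16-s/\gamma}$ and failure probability $(j+2)^{-2}p$. As $1/\gamma=1+1/\nu$, the number of runs is $O\bigl(p^{-1}(j+2)^6\kappa^{j/2}e^s\bigr)$.

Finally, store for each $Q\in S$ the cells meeting $D_Q$. This takes $O(e^s)$ queries. Afterwards a step of the walk from a point of $S$ needs no query, and any other step needs $O(1)$. So one sample of $Y_j$ takes $O(j+1)$ queries and time $n^{O(1)}$. Summing over $j$ proves the lemma.
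\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:query}]
For the first task of Section \ref{sec:red}, let $s=\lceil R_0/2\rceil$. Use breadth-first search in $S_s(0)\cup S_s(w)$ to look for a chain of length at most $C(1+R_0)$ from $Q(0)$ to $Q(w)$. This takes $O(2^{\gamma n})$ queries. If $\rho(0,w)\le R_0$, then the union contains $[0,w]$ and the search succeeds. Whenever it succeeds, $\rho(0,w)\le R_0+C$.

Next we straighten the chain, in time $n^{O(1)}$. By Lemma \ref{lem:hyp}(c), the cells within $C\log n$ steps of it cover $[0,w]$. Using Lemma \ref{lem:dist}, select from them a family which contains all cells meeting $[0,w]$, and only cells with
\[
\rho(0,Q)+\rho(Q,w)\le\rho(0,w)+C .
\]
Replace the chain by a shortest one in this family. By \eqref{eq:count}, for each integer $a$ only $O(1)$ of its cells have $a-1<\rho(0,Q)\le a$.

Now consider the potentials of the second task, and let $\rho_i$ be the distances from $0$ to their poles. We find these up to an additive constant by Lemma \ref{lem:dist}, in total time $n^{O(1)}$. They satisfy
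\[
\sum_ie^{-\rho_i/100}\le C,\qquad \rho_i\le R_0+C .
\]
Apply Lemma \ref{lem:sharp} to the $i$-th potential, with $p_i$ a small multiple of $e^{-\rho_i/100}$ and with $e^{s_i}$ a large multiple of $2^{\gamma n}e^{-\rho_i/50}$. Then $0\le s_i\le n$. Since $1/16-1/(50\gamma)>1/100$, the error is a small multiple of $2^{-n}e^{-\rho_i/100}$. The number of queries is $O(2^{\gamma n}e^{-\rho_i/100})$, and the time is larger by a factor $n^{O(1)}$. Summing over $i$, we get error at most $2^{-n-4}$, failure probability at most $1/3$, and the stated costs.
\end{proof}

\section{Lower bounds on the number of queries}\label{sec:low}

Fix $\Om$ with its Riemann map $\phi$, and a point $w\in\Om\setminus\{0\}$. Constants may now depend on them. Put $a=0$ if the conformal radius is to be computed, and $a=\phi(w)$ otherwise. For large $N$ and $x\in\{0,1\}^N$ let
\[
I_j=e^{2\pi ij/N}\,[1-1/N,1),\qquad U_x=\D\setminus\bigcup_{x_j=1}I_j,\qquad \Om_x=\phi^{-1}(U_x).
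\]
The domain $\Om_x$ is simply-connected and contains $\overline{B(0,r_0)}$ and $w$. Let $G_x$ be Green's function of $U_x$ with pole $0$, and let $F(x)$ be the value at $a$ of the harmonic function $G_x(z)+\log|z|$. Then $\log(1-1/N)\le F\le0$. For the domain $\Om_x$, the number to be computed is $r(\Om,0)e^{F(x)}$ or $|a|e^{-F(x)}$, respectively. So the algorithm finds $F(x)$ within $\eta=C2^{-n}$.

The slits are close enough to interact, and we do not try to approximate $F$ by a linear function. Strict monotonicity will be enough.

\begin{lem}\label{lem:mono}
If $x'$ is obtained from $x$ by changing one $0$ to $1$, then $F(x)-F(x')\ge\beta$, where $\beta=cN^{-2}$.
\end{lem}

\begin{proof}
After a rotation, the new slit is $I=[1-1/N,1)$. The function $h=G_x-G_{x'}$ is nonnegative and harmonic in $U_{x'}$, and has boundary values $G_x$ on $I$. Let
\[
z_0=1-2/N,\qquad D=B(z_0,2/N)\subset U_x,\qquad J=[1-1/N,\,1-1/(2N)].
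\]
Comparison with Green's function of $B(0,1-1/N)$ gives $G_x(z_0)\ge1/N$. By Harnack's inequality in $D$, we have $G_x\ge c/N$ on $J$. By scaling, the harmonic measure of $J$ in $D\setminus I$ seen from $z_0$ is an absolute constant. Hence $h(z_0)\ge c/N$. Finally, Harnack's inequality in $B(0,1-1/N)$ gives $h(a)\ge c\,h(0)\ge c\,h(z_0)/N$.
\end{proof}

\begin{lem}\label{lem:sim}
The domains $\Om_x$ have oracles such that the answer at each pixel is determined by $O(1)$ bits of $x$, whose positions depend only on the pixel.
\end{lem}

\begin{proof}
At the pixel $(z,\epsilon)$, answer $1$ if $\dist(z,\partial\Om)<2\epsilon$, or if $B(z,\epsilon)$ meets $\phi^{-1}(I_j)$ for some $j$ with $x_j=1$. Otherwise answer $0$. This is an oracle for $\Om_x$. The answer depends on $x$ only if $B(z,2\epsilon)\subset\Om$, and then $B(z,\epsilon)$ has hyperbolic diameter at most $4$ in $\Om$. If its image under $\phi$ meets a slit, this image has Euclidean diameter $O(1/N)$. So it meets $O(1)$ slits.
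\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:low}]
Let $N$ be an even integer close to $c'\eta^{-\gamma}$, where $c'$ is small. By Lemma \ref{lem:sim}, it is enough to show that finding $F(x)$ within $\eta$ takes at least $cN$ queries to the bits of $x$.

\emph{The deterministic model.} Run the algorithm on $x=0$, that is, on $\Om$. If it reads at most $N/2$ bits, change all the other bits to $1$. The output stays the same, but $F$ decreases by at least $\beta N/2>2\eta$. This is a contradiction.

\emph{The randomized model.} Suppose that the algorithm reads at most $N/2$ bits. We may assume that it reads exactly $N/2$ different bits. Fix its random choices, and let $x$ be uniformly random. Given the answers received, $x$ is uniform in a subcube of dimension $N/2$, and the output is fixed. By Lemma \ref{lem:mono}, the points of the subcube at which this output is correct contain no increasing sequence with more than $1+2\eta/\beta$ terms. So they form a union of at most that many antichains. By Sperner's theorem, an antichain has density at most $C/\sqrt N$. The probability of success is therefore at most
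\[
C(1+2\eta/\beta)N^{-1/2}\le CN^{-1/2}+C\eta N^{3/2}<2/3 .
\]

\emph{The quantum model.} Now $2\eta<\beta$, so the two ends of an edge of the cube have no correct output in common. Let $\Psi_x$ be the current state of the algorithm on input $x$, and consider the sum of $|\langle\Psi_x,\Psi_{x'}\rangle|$ over the $N2^{N-1}$ edges $\{x,x'\}$. Each term is $1$ at the start, and at most $2\sqrt2/3$ at the end.

Let $\Psi_{x,j}$ be the component of $\Psi_x$ which queries the $j$-th bit. One query changes the term of an edge in direction $j$ by at most
\[
2\|\Psi_{x,j}\|\,\|\Psi_{x',j}\|\le\|\Psi_{x,j}\|^2+\|\Psi_{x',j}\|^2 .
\]
So it changes the sum by at most $2^N$, and at least $cN$ queries are needed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
The wall $\Sigma=\{z\in\D:\Re z=1/2\}$ divides $\D$ into two rooms. Let $U$ be the room containing $0$, let $\psi$ be its Riemann map, and let $w=3/4$. Divide the part $|\Im z|<1/2$ of the wall into consecutive open intervals $J_1,\dots,J_N$ of length $1/N$, where $3\mid N$. Let $m_j$ be the midpoint of $J_j$. Put $\Om_j=(\D\setminus\Sigma)\cup J_j$, and let $\phi^j$ be its Riemann map.

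The Riemann maps of the two rooms extend conformally across $\Sigma$ by reflection. So in their rooms, $0$ and $w$ are within hyperbolic distance $\log N+C$ of $m_j-1/N$ and $m_j+1/N$, respectively. Hence $\rho(0,w)\le2\log N+C$ in $\Om_j$. By \eqref{eq:hyp}, we have $|\phi^j(w)|<1-\delta$ if $N$ is a small multiple of $\delta^{-1/2}$.

We claim that $\max_j|\phi^j(w)-\psi(m_j)|\to0$ as $N\to\infty$. Fix a small $t$, and let $N>1/t$. By the length--area inequality \cite[Proposition 2.2]{Pom}, for some $t'\in(t,\sqrt t)$ the image under $\phi^j$ of the semicircle $U\cap\{|z-m_j|=t'\}$ has length at most $C(\log(1/t))^{-1/2}$. This image is a crosscut of $\D$ separating $\phi^j(w)$ from $0$, so
\[
|\phi^j(w)-\phi^j(m_j-t')|\le C(\log(1/t))^{-1/2}.
\]
By Carath\'eodory's kernel theorem, $\phi^j\to\psi$ on compact subsets of $U$ as $N\to\infty$, uniformly in $j$. Since $\psi$ extends to a homeomorphism of $\overline U$, the claim follows on letting $t\to0$. Consequently, the value $\phi^j(w)$, known with a fixed precision $2^{-n_0}$, distinguishes $j\le N/3$ from $j>2N/3$.

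Let $\mathcal O$ answer $1$ at $(z,\epsilon)$ exactly when $\dist(z,\partial\D\cup\Sigma)<\epsilon$. Let $\mathcal O_j$ agree with $\mathcal O$ for $\epsilon\ge1/N$, and for smaller $\epsilon$ let it answer $1$ exactly when $\dist(z,\partial\Om_j)<\epsilon$. Then $\mathcal O_j$ is an oracle for $\Om_j$, and at each pixel $\mathcal O_j\ne\mathcal O$ for only $O(1)$ values of $j$.

Suppose that the algorithm makes at most $m$ queries, and fix its random choices. For all but $O(m)$ values of $j$, its run with $\mathcal O_j$ coincides with its run with $\mathcal O$. So for $j$ uniformly random in the two outer thirds, it succeeds with probability at most $1/2+O(m/N)$. Therefore $m\ge cN\ge c\,\delta^{-1/2}$.
\end{proof}

\end{document}
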